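# $\varepsilon'/\varepsilon$ in the Standard Model with the charm threshold at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of $\varepsilon'/\varepsilon$ remove the charm quark perturbatively at about 1.3 GeV, and those in current use do so at one loop. I derive the two-loop threshold in closed form. It comprises the $O(\alpha_s^2)$ matching of the current–current, QCD-penguin and electroweak-penguin operators, and the $O(\alpha\alpha_s)$ matching onto the electroweak penguins. The QCD-penguin contribution is then evaluated at next-to-next-to-leading order (NNLO). It varies by 0.7% for matching scales between 1.3 and 4.2 GeV, and its estimated perturbative error falls from 12% to 2.5%. With lattice matrix elements, $\mathrm{Re}(\varepsilon'/\varepsilon)=(18.5\pm5.9)\cdot10^{-4}$. The hadronic errors are not reduced and still dominate.

## 1. Introduction

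Direct CP violation in $K\to\pi\pi$ is measured by [1]

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(16.6\pm2.3)\cdot10^{-4}.\tag{1}$$

Gisbert and Pich combined next-to-leading-order (NLO) Wilson coefficients with chiral loops and obtained $(15\pm7)\cdot10^{-4}$ in the Standard Model (SM) [2]. A new study of isospin breaking updated this to $(14\pm5)\cdot10^{-4}$ [3]. The RBC-UKQCD lattice collaboration later found $(21.7\pm8.4)\cdot10^{-4}$ [4]. Aebischer, Bobeth and Buras added isospin breaking and the dominant NNLO matching of the electroweak penguins to the lattice matrix elements [5]. They obtained $(17.4\pm6.1)\cdot10^{-4}$, or $(13.9\pm5.2)\cdot10^{-4}$ with the nonet estimate of isospin breaking [6].

In all these predictions the largest term, the QCD penguin, is of NLO accuracy. The lattice calculation assigns a 12% error to this truncation [4].

Most NNLO ingredients are available: the weak-scale matching [7], the three-loop anomalous dimensions [8] and the bottom threshold [9]. At the charm threshold the current–current operators with charm quarks must also be removed. Cerdà-Sevilla, Gorbahn, Jäger and Kokulu announced an $O(\alpha_s^2)$ calculation of this step and reported a scale dependence at the percent level [10]. That report gives neither the matching matrix nor the coefficients, and Ref. [5] had to leave the correction out.

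Here I derive that matrix by a different route and use it to obtain an NNLO number. I also extend the two-loop threshold to the electroweak penguins, which Ref. [10] does not treat. To my knowledge this extension is new. The improvement is one of perturbative order: the total error does not fall below the $\pm5\cdot10^{-4}$ quoted in Ref. [3].

## 2. Direct CP violation ratio and the penguin amplitude

To isolate the short-distance effect, I keep the hadronic and CKM inputs of Ref. [5]. Their Eq. (27) can be written as

$$\mathrm{Re}(\varepsilon'/\varepsilon)=\mathrm{Im}\lambda_t\left[1.017\,(1-\hat\Omega_{\rm eff})\,X-4.64\right].\tag{2}$$

Here $\mathrm{Im}\lambda_t=\mathrm{Im}(V_{td}V_{ts}^*)=1.45(8)\cdot10^{-4}$, and $\hat\Omega_{\rm eff}=0.170(91)$ [3,5] describes isospin breaking. The constant $-4.64$ is the electroweak-penguin contribution. The QCD penguins enter through

$$X=\frac{G_F\,\mathrm{Re}A_2}{2|\varepsilon|(\mathrm{Re}A_0)^2}\sum_{i=3}^6y_i\langle Q_i\rangle_0=433.2\ \mathrm{GeV}^{-3}\sum_{i=3}^6y_i\langle Q_i\rangle_0 ,\tag{3}$$

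where $Q_i$ are the traditional three-flavour operators. At $\mu=4.006$ GeV, Eqs. (25) and (26) of Ref. [5] correspond to

$$\langle Q_{3,4,5,6}\rangle_0=(-0.0702,\ 0.1509,\ -0.2852,\ -1.0679)\ \mathrm{GeV}^3 .\tag{4}$$

Their NLO coefficients give $X=19.69$.

## 3. Short-distance Hamiltonian and determination of the charm loops

### 3.1 Operators

Above the charm threshold, the CP-odd Hamiltonian is $-2\sqrt2\,G_F\lambda_t\sum_iC_iP_i$ in the basis of Refs. [8,11]:

$$\begin{aligned}
P_1&=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ad_L),& P_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu d_L),\\
P_3&=(\bar s_L\gamma_\mu d_L)\textstyle\sum_q(\bar q\gamma^\mu q),& P_5&=(\bar s_L\gamma_\mu\gamma_\nu\gamma_\rho d_L)\textstyle\sum_q(\bar q\gamma^\mu\gamma^\nu\gamma^\rho q).
\end{aligned}$$

The operators $P_4$ and $P_6$ are the $T^a\otimes T^a$ versions of $P_3$ and $P_5$. The electroweak penguins $P_{3Q},\dots,P_{6Q}$ carry the charge $e_q$ inside the flavour sum [12]. It is convenient to trade $P_1$ for $\tilde P=2P_1+P_2/3$, whose coefficient is $C_1/2$; the coefficient of $P_2$ is then $C_2-C_1/6$.

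I use $\overline{\rm MS}$ in $d=4-2\eta$ dimensions with anticommuting $\gamma_5$. Let $G_n$ be the operator with a product of $n$ Dirac matrices in each current and the appropriate colour structure. The evanescent operators are $E_{1,2}=G_3-16P_{1,2}$ and $E_{3,4}=G_5-20P_{5,6}+64P_{3,4}$, as in Ref. [8].

Let $a=\alpha_s/4\pi$ be the coupling of the theory with $f$ light flavours, $a_e=\alpha/4\pi$, and $m=m_c(\mu)$. Define

$$\ell=\ln\frac{\mu^2}{m^2},\qquad N=\Gamma(1+\eta)\,e^{\eta(\gamma_E+\ell)},\qquad p=-\frac2{3\eta},\qquad \sigma=3d-2 .$$

The coefficients of the operators that survive below the threshold are

$$C'_j=C_j+\sum_iC_i\left[a\,r^{(1)}+a_e\,r^{(e)}+a^2r^{(2)}+a\,a_e\,r^{(es)}\right]_{ij}.\tag{5}$$

The last term is computed for the electroweak penguins $j$, where $\varepsilon'$ enhances it by $\mathrm{Re}A_0/\mathrm{Re}A_2$. The matching follows from expanding on-shell amplitudes in the external momenta, after which all loops without a charm line are scaleless.

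### 3.2 Four basic loops

Let $\Gamma^{(n)}$ be the antisymmetrized product of $n$ Dirac matrices, and $\Gamma_n=\Gamma^{(n)}\otimes\Gamma^{(n)}$. Denote by $V_{1,8}$ and $W_{1,8}$ the colour-singlet and colour-octet operators $(\bar s_L\cdots d_L)(\bar c\cdots c)$ with structures $\Gamma_1$ and $\Gamma_3$.

With at most two external bosons attached, a charm loop has Dirac rank at most four, and chirality selects odd ranks. Using $\gamma^\mu\Gamma^{(n)}\gamma_\mu=(-1)^n(d-2n)\Gamma^{(n)}$, the insertions with a charm loop reduce in $d$ dimensions to

$$\begin{aligned}
&P_{3,4}\to V_{1,8},\qquad P_{5,6}\to W_{1,8}+\sigma V_{1,8},\qquad \tilde P\to\tfrac{1-\eta}2V_1+\tfrac{1+\eta}{12}W_1,\\
&P_2\to(1-\eta)\left(V_8+\tfrac16V_1\right)+\tfrac{1+\eta}6\left(W_8+\tfrac16W_1\right).
\end{aligned}\tag{6}$$

At one loop only the vacuum polarization contributes:

$$V_8\to aNp\,P_4,\qquad V_1\to6e_c\,a_eNp\,P_{3Q}.$$

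The same Dirac algebra gives the one-loop insertions $E_{1,2}\to-4\eta(1+\eta)P_{1,2}$ and $E_{3,4}\to-60\eta(1-\eta)V_{1,8}$.

Let $\phi_i$ be the coefficient of $V_8$ in the reduction of operator $i$, and $\chi_i$ be $6e_c$ times the coefficient of $V_1$. Then

$$r^{(1)}_{i4}=\mathrm{FP}[Np\,\phi_i],\qquad r^{(e)}_{i,3Q}=\mathrm{FP}[Np\,\chi_i],$$

where FP is the $\eta^0$ term. In particular, $r^{(1)}_{24}=\frac23(1-\ell)$, $r^{(1)}_{44}=-\frac23\ell$ and $r^{(1)}_{64}=4-\frac{20}3\ell$.

All the two-loop diagrams evaluated below reduce to the Euclidean integral

$$\int\!\frac{d^dK}{(2\pi)^d}\frac{(K^2)^{-n}}{(m^2+cK^2)^\lambda}=\frac{(m^2)^{\frac d2-n-\lambda}\,c^{\,n-\frac d2}}{(4\pi)^{d/2}}\,\frac{\Gamma(\frac d2-n)\Gamma(\lambda+n-\frac d2)}{\Gamma(\frac d2)\Gamma(\lambda)},\tag{7}$$

followed by a Beta-function integral over $x$, with $c=x(1-x)$.

### 3.3 Diagrams with a charm bubble

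Inserting the charm vacuum polarization into a logarithmically divergent one-loop diagram replaces its pole $1/\eta$ by $aN^2J$. Equation (7) with $n=2$ and $\lambda=\eta$ gives

$$J=\frac{1+\eta}{\eta^2(1-\eta)(1+2\eta)(3+2\eta)},\qquad b\equiv-\frac4dJ=-\frac1{3\eta^2}\Big(1-\frac\eta6+\frac{85}{36}\eta^2+\dots\Big).\tag{8}$$

For a four-quark operator, the six gluon-exchange diagrams and the field renormalization sum to $a^2N^2b\,\hat z$. The longitudinal part of the gluon propagator cancels in this sum. With $\alpha_n=n(d-n+1)$ and $C_F=4/3$,

$$\hat z\,\Gamma_n=\frac{c_b+c_c}2\left(\Gamma_{n+2}+\alpha_n\alpha_{n-1}\Gamma_{n-2}\right)-\frac12\Big[c_a(d-2n)^2-C_F(d-2)^2+(c_c-c_b)(\alpha_n+\alpha_{n+1})\Big]\Gamma_n .$$

The colour factors are:

- singlet: $c_a=\frac43$ and $c_b=c_c=T\otimes T$;
- octet: $c_a=-\frac16$, $c_b=\frac29-\frac13T\otimes T$ and $c_c=\frac29+\frac76T\otimes T$.

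Since $G_3=\Gamma_3+\sigma\Gamma_1$ and $G_5=\Gamma_5+(10d-20)\Gamma_3+(15d^2-30d+16)\Gamma_1$, this becomes

$$\begin{aligned}
\hat zP_1={}&(-2+\eta+3\eta^2)P_1+\tfrac43(1+\eta)P_2+\tfrac5{12}E_1+\tfrac29E_2,\\
\hat zP_2={}&6(1+\eta)P_1+E_1,\qquad\quad \hat zP_3=(-10+6\eta)P_4+P_6,\\
\hat zP_4={}&(-\tfrac{20}9+\tfrac43\eta)P_3+(-\tfrac{26}3+\eta+3\eta^2)P_4+\tfrac29P_5+\tfrac5{12}P_6,\\
\hat zP_5={}&(\tfrac{320}3\eta-64\eta^2)P_3+(-64-80\eta+48\eta^2)P_4-\tfrac{32}3\eta P_5+(10+14\eta)P_6+E_4,\\
\hat zP_6={}&(-\tfrac{128}9-\tfrac{160}9\eta+\tfrac{32}3\eta^2)P_3+(-\tfrac{80}3-\tfrac{320}3\eta+64\eta^2)P_4\\
&+(\tfrac{20}9+\tfrac{28}9\eta)P_5+(-\tfrac13+\tfrac{35}3\eta+3\eta^2)P_6+\tfrac29E_3+\tfrac5{12}E_4 .
\end{aligned}\tag{9}$$

Write $\hat z=z+\eta z_1+\eta^2z_2$. The matrix $z/\eta$ is the one-loop current–current counterterm. Converting the coupling in that counterterm to the $f$-flavour one adds $\frac23(N-1)z/\eta^2$. The light-quark part of each operator therefore receives the finite correction

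$$r^b=-z\Big(\frac{\ell^2}3-\frac\ell9+\frac{85}{108}\Big)-z_1\Big(\frac{2\ell}3-\frac1{18}\Big)-\frac{z_2}3 .\tag{10}$$

### 3.4 The rank-three loops

The $W$ loops need two bosons. Give them incoming momenta $k_i$, polarizations $e_i$ and field strengths $F_i=k_i\wedge e_i$, where wedge products stand for antisymmetrized Dirac matrices. The rank-three part of the charm propagator at coincident points is $\{T^1,T^2\}B$, with

$$B=2a\,\Gamma(1+\eta)e^{\gamma_E\eta}\mu^{2\eta}\!\!\int\limits_{x,y\ge0,\ x+y\le1}\!\!\frac{dx\,dy}{\Delta^{1+\eta}}\Big[x\,(u\cdot F_1)\wedge F_2+y\,(w\cdot F_2)\wedge F_1\Big],\tag{11}$$

$$u=(1-x)k_1+yk_2,\qquad w=(1-y)k_2+xk_1,$$

$$\Delta=m^2-x(1-x)k_1^2-y(1-y)k_2^2-2xy\,k_1\!\cdot k_2 .$$

To obtain Eq. (11), compute the convergent terms proportional to $e_i\wedge k_1\wedge k_2$. Transversality in both bosons then fixes the rest. The same building block is familiar from $b\to s\ell^+\ell^-$ [13]. Taking the trace gives $W_1\to24\,\delta^{12}\,\bar s_LBd_L$ and $W_8\to12\,d^{12c}\,\bar s_LT^cBd_L$.

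**Both bosons end on the spectator quark.** Setting $k_1=-k_2=k$ leaves an integrand $k^2c\,\Delta^{-1-\eta}\,e_1\wedge e_2\wedge k$. The angular average and Eq. (7) give $\beta\,\Gamma_3$, with

$$\beta=-\frac1{4\eta(2-\eta)(1-\eta)(1+2\eta)} .\tag{12}$$

**One boson is soft and the other ends on the $s$ or $d$ line.** Let the soft boson have momentum $q$ and field strength $F$, and expand to second order in the external momenta. The identity needed is

$$(\gamma_\alpha\wedge F)\,(v\cdot\gamma)\,\gamma^\alpha=(d-2)\,v\cdot F+(4-d)\,v\wedge F .$$

Between on-shell spinors, both $p_d\wedge F$ and $p_d\cdot F$ equal $-\frac12q\cdot F$. After the angular average, each leg contributes

$$\frac2d\left[\frac{n_1}{K^2\Delta_0^{1+\eta}}-\frac{n_2}{\Delta_0^{2+\eta}}\right],\qquad \Delta_0=m^2+cK^2,$$

$$\begin{aligned}
n_1&=(d-1)(d-2)y(1-y)-2(d-3)xy-(d-2)x(1-x+y),\\
n_2&=-2(d-2)(1+\eta)\,x^2y(1-x-y).
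\end{aligned}$$

Integrating over $y$ and symmetrizing in $x\leftrightarrow1-x$ gives

$$n_1\to\tfrac1{12}(d-1)(d-2)+(3-\tfrac54d)\,c,\qquad n_2\to-\tfrac16(d-2)(1+\eta)\,c^2 .$$

The two legs together give a penguin operator with coefficient

$$\kappa=\frac{6-8\eta-5\eta^2+10\eta^3}{6\eta^2(2-\eta)(1-\eta)(1+2\eta)}=\frac1{2\eta^2}\Big(1-\frac{11}6\eta+\frac{31}{12}\eta^2+\dots\Big).\tag{13}$$

### 3.5 The vector loops

For $V_8$, the structure $\Gamma_3$ arises only when the charm bubble connects to the spectator and a second boson joins the spectator to the $s$ or $d$ line. These are diagrams of Section 3.3. All the remaining purely gluonic diagrams multiply $P_4$. I call the total $P_4$ coefficient $v$ and determine it in Section 4.1. By Furry's theorem, $V_1$ has no purely gluonic amplitude at this order.

Two more functions appear with a soft photon. If the photon attaches to the $V_1$ loop, one needs the bare two-loop vacuum polarization at zero momentum. It equals the one-loop result times $aNC_F\rho$, with [14]

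$$\rho=-\frac{9+7\eta-10\eta^2}{(2-\eta)(1+2\eta)} .$$

If it attaches to the $s$ or $d$ line of $V_8$, one needs the massless on-shell vertex with a bubble insertion. At order $q^2$, the terms with zero, one and two loop momenta in the numerator give, respectively,

$$h=-2+\frac8d-\frac{2(d-2)}{d+2}.$$

The amplitude is $2C_Fe_d\,hJ$, where the factor 2 counts the two light lines.

Including the colour factors, the bare two-loop amplitudes are collected in Table 1.

| | $M$, order $a^2N^2$ | $M^{(e)}$, order $a\,a_eN^2$ |
|---|---|---|
| $V_1$ | $0$ | $8e_c\,p\rho\,P_{3Q}+6e_c\,b\,\mathcal W$ |
| $V_8$ | $vP_4+b\,[\frac29(P_5-\sigma P_3)+\frac5{12}P_6]$ | $\frac83e_d\,hJ\,P_{3Q}+e_d\,b\,\mathcal W$ |
| $W_1$ | $24\kappa P_4+32\beta(P_5-\sigma P_3)$ | $0$ |
| $W_8$ | $10\kappa P_4+10\beta(P_6-\sigma P_4)$ | $32e_c\kappa\,P_{3Q}+48e_c\beta\,\mathcal W$ |

*Table 1: Bare two-loop amplitudes, with $\mathcal W=P_{6Q}-\sigma P_{4Q}$. Equation (6) gives $M_{ij}$ and $M^{(e)}_{ij}$ for each operator $i$.*

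## 4. Two-loop matching and its impact on the Wilson coefficients

### 4.1 Renormalization

Let $\zeta$ be the bare matching matrix, and $Z$ and $Z'$ the operator renormalizations above and below the threshold. The renormalized matching matrix is $Z\zeta Z'^{-1}$. Pure poles have no finite part, so only one-loop counterterms multiplying one-loop amplitudes are needed.

The penguin-type counterterms of the upper theory drop out, because $a^{(f+1)}(1+aNp)=a\,(1-\frac{2a}{3\eta})$ contains no finite correction. The remaining counterterms give

$$r^{(2)}_{ij}=r^b_{ij}+\mathrm{FP}\Big\{N^2M_{ij}+\frac{Np}\eta\big[\phi_i\,t_j+\delta_{j4}(z\phi)_i\big]\Big\},\tag{14}$$

$$\begin{aligned}
r^{(es)}_{ij}=\mathrm{FP}\Big\{N^2M^{(e)}_{ij}+\frac{Np}\eta\Big[&\delta_{j,3Q}\big((z\chi)_i+8\eta\chi_i+\tfrac{16}{27}\phi_i\big)\\
&-(\chi_i+e_d\phi_i)(\delta_{j,6Q}-10\,\delta_{j,4Q})\Big]\Big\},
\end{aligned}\tag{15}$$

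with

$$t_{3,4,5,6}=\big(\tfrac{20}9,\ -\tfrac{19}9+8\eta,\ -\tfrac29,\ -\tfrac5{12}\big).$$

The terms $8\eta$ come from mass renormalization. The rest of $t_j$ is $-\beta_0\delta_{j4}-\frac12\gamma^{(0)}_{4j}$, in which $f$ cancels. The $\frac{16}{27}$ and the second line of Eq. (15) come from the one-loop mixing of $P_4$ and $P_{3Q}$ below the threshold. For $P_{1,2}$ containing the quark being removed, $r^b$ is absent.

Table 2 lists the remaining factors, with the evanescent insertions included.

| $i$ | $\phi_i$ | $\chi_i$ | $(z\phi)_i$ | $(z\chi)_i$ |
|---|---|---|---|---|
| $P_2$ | $1-\eta$ | $\frac23(1-\eta)$ | $-\frac13(1-\eta)(3-2\eta-2\eta^2)$ | $\frac{16}9(1-\eta)(3-2\eta-2\eta^2)$ |
| $\tilde P$ | $0$ | $2(1-\eta)$ | $(1-\eta)(3-\eta-\eta^2)$ | $-\frac{16}3\eta(1-\eta^2)$ |
| $P_3$ | $0$ | $4$ | $-6\eta$ | $0$ |
| $P_4$ | $1$ | $0$ | $-\frac92-\frac52\eta$ | $-\frac{16}3\eta$ |
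| $P_5$ | $0$ | $4\sigma$ | $36-120\eta+60\eta^2$ | $0$ |
| $P_6$ | $\sigma$ | $0$ | $-30-23\eta+25\eta^2$ | $32-\frac{320}3\eta+\frac{160}3\eta^2$ |

*Table 2: One-loop factors for $e_c=2/3$.*

For example, the entry $\tilde P\to P_4$ is

$$\mathrm{FP}\Big\{N^2\Big(\frac1{\eta^2}-\frac5{6\eta}+\frac34\Big)-N\Big(\frac2{\eta^2}-\frac8{3\eta}\Big)\Big\}=\frac34+\ell+\ell^2 .$$

It remains to find $v$. Bobeth, Misiak and Urban give the two-loop weak-scale coefficients separately for a massless internal quark, $C^c_j$, and for a quark of arbitrary mass, $C^t_j(x)$, with $x=m^2/M_W^2$ [7]. As $x\to0$, the massive quark belongs to the effective theory and is removed at its own threshold. The decoupling of the penguin operators is common to both sectors and cancels in their difference. Hence

$$C_j^t-C_j^c\ \to\ \sum_{k=1,2}C_k^c\,\big[a\,r^{(1)}+a^2r^{(2)}\big]_{kj},\tag{16}$$

where $C_2^c=-1$, $C_1^c=-(15+6L)a$ and $L=\ln(\mu^2/M_W^2)$.

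Insert $\ln x=L-\ell$ and $\mathrm{Li}_2(1-1/x)\to-\frac12\ln^2x-\frac{\pi^2}6$ into their function $E_1^t$. For $j=4$, the $a^2$ term on the left of Eq. (16) becomes

$$\tfrac23L(1-\ell)+\tfrac{28}{27}\ell^2-\tfrac{95}{81}\ell-\tfrac{140}{81}.$$

With $r^{(1)}_{14}=-\frac19(1-\ell)$, the $W$ mass cancels, and

$$r^{(2)}_{24}=\tfrac{275}{81}-\tfrac{40}{81}\ell-\tfrac{28}{27}\ell^2 .$$

Comparing the three powers of $\ell$ with Eq. (14) gives

$$v=-\frac{119}{54\eta^2}+\frac{59}{162\eta}-\frac{121}{54}.\tag{17}$$

### 4.2 The matching matrices

Equations (14), (15) and (17) give Tables 3 and 4. An entry $(A,B,C)$ means $A+B\ell+C\ell^2$.

| | $P_3$ | $P_4$ | $P_5$ | $P_6$ |
|---|---|---|---|---|
| $P_2$ | $(\frac{554}{243},\frac{88}{81},\frac{20}{27})$ | $(\frac{275}{81},-\frac{40}{81},-\frac{28}{27})$ | $(-\frac{59}{243},-\frac{16}{81},-\frac2{27})$ | $(-\frac{295}{648},-\frac{10}{27},-\frac5{36})$ |
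| $\tilde P$ | $(-\frac13,\frac{20}3,0)$ | $(\frac34,1,1)$ | $(-\frac16,-\frac23,0)$ | $0$ |
| $P_3$ | $0$ | $(\frac{443}{54},-\frac{10}9,\frac{10}3)$ | $0$ | $(-\frac{85}{108},\frac19,-\frac13)$ |
| $P_4$ | $(\frac{886}{243},-\frac{184}{81},\frac{40}{27})$ | $(\frac{589}{162},-\frac{370}{81},\frac{37}{54})$ | $(-\frac{85}{243},\frac4{81},-\frac4{27})$ | $(-\frac{425}{648},\frac5{54},-\frac5{18})$ |
| $P_5$ | $(-\frac{452}{27},\frac{80}9,0)$ | $(\frac{565}{27},\frac{740}9,\frac{100}3)$ | $(\frac{38}{27},-\frac89,0)$ | $(-\frac{383}{54},-\frac{74}9,-\frac{10}3)$ |
| $P_6$ | $(\frac{6874}{243},-\frac{88}{81},\frac{328}{27})$ | $(-\frac{2651}{162},\frac{5030}{81},-\frac{220}{27})$ | $(-\frac{826}{243},-\frac{128}{81},-\frac{40}{27})$ | $(-\frac{467}{162},-\frac{266}{27},-\frac{23}{18})$ |

*Table 3: The matrix $r^{(2)}$. The last four rows also apply at the bottom threshold, where they were first computed in Ref. [9].*

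| | $P_{3Q}$ | $P_{4Q}$ | $P_{6Q}$ |
|---|---|---|---|
| $P_2$ | $(\frac{116}{81},\frac{880}{243},\frac{160}{81})$ | $(\frac{473}{162},\frac{314}{27},\frac{10}9)$ | $(-\frac{199}{324},-\frac{35}{27},-\frac19)$ |
| $\tilde P$ | $(-\frac{28}9,\frac{80}9,0)$ | $(\frac{581}{27},-\frac{92}9,\frac{20}3)$ | $(-\frac{91}{54},\frac29,-\frac23)$ |
| $P_3$ | $(-\frac{104}9,\frac{32}3,0)$ | $(\frac{886}{27},-\frac{184}9,\frac{40}3)$ | $(-\frac{85}{27},\frac49,-\frac43)$ |
| $P_4$ | $(\frac{140}{243},\frac{592}{243},\frac{16}{81})$ | $(-\frac{443}{162},\frac{46}{27},-\frac{10}9)$ | $(\frac{85}{324},-\frac1{27},\frac19)$ |
| $P_5$ | $(-\frac{752}9,\frac{320}3,0)$ | $(\frac{10516}{27},-\frac{1840}9,\frac{400}3)$ | $(-\frac{886}{27},\frac{40}9,-\frac{40}3)$ |
| $P_6$ | $(\frac{272}{243},\frac{5056}{243},\frac{1024}{81})$ | $(-\frac{6193}{81},\frac{2620}{27},-\frac{100}9)$ | $(\frac{767}{162},-\frac{226}{27},\frac{10}9)$ |

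*Table 4: The matrix $r^{(es)}$. The $P_{5Q}$ column vanishes.*

The QCD decoupling of the electroweak penguins needs no further diagrams. The bubble preserves the charge weighting, while a closed charm loop supplies a factor $e_c$. For $i,j=3,\dots,6$,

$$r^{(2)}_{iQ,jQ}=r^b_{ij},\qquad r^{(2)}_{iQ,j}=e_c\big(r^{(2)}-r^b\big)_{ij},\qquad r^{(1)}_{iQ,j}=e_c\,r^{(1)}_{ij}.\tag{18}$$

Only one entry, $r^{(2)}_{24}$, was taken from Eq. (16). This leaves four checks.

1. The nonlocal poles $\ell/\eta$ cancel in every entry.
2. The logarithms in the rows $P_2$ and $\tilde P$ of both tables obey the renormalization-group equations with the known two-loop anomalous dimensions [8,11,12].
3. The small-$x$ limits of $G_1^t$ and $E_0^t$ in Ref. [7] reproduce the directly calculated $r^{(2)}_{23}$, $r^{(2)}_{25}$ and $r^{(2)}_{26}$, including their constants. This tests $b$ and $\beta$.
4. The photon-penguin part of $C_9^{t(2)}-C_9^{c(2)}$ in Ref. [7] tends to
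$$\tfrac{32}9L(1-\ell)+\tfrac{160}{81}\ell^2-\tfrac{1280}{243}\ell+\tfrac{836}{81}.$$
This equals $r^{(es)}_{2,3Q}+\frac{16}{27}(15+6L)(1-\ell)$, as it must. It tests $\kappa$, $hJ$ and $\rho$ through their finite terms.

### 4.3 Evolution

I take $\alpha_s(M_Z)=0.1181$, $M_W=80.4$ GeV, $m_t(M_W)=173.2$ GeV, $m_b(m_b)=4.2$ GeV and $m_c(m_c)=1.3$ GeV. The initial conditions are those of Ref. [7], and the anomalous dimensions those of Ref. [8]. The coupling runs at three loops and decouples as $a^{(f)}=a^{(f+1)}(1+\frac{22}9a^2)$ at $\mu=m$. The row vector $C$ obeys

$$\frac{dC}{d\ln a}=-\,C\,\frac{\gamma^{(0)}+a\gamma^{(1)}+a^2\gamma^{(2)}}{2(\beta_0+a\beta_1+a^2\beta_2)} .\tag{19}$$

I integrated Eq. (19) by hand, with one classical fourth-order Runge–Kutta step per flavour interval. A collocation correction, evaluated for the first and last intervals, changes $C_4$ by 0.1% or less. Table 5 gives each stage.

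| $f$ | $\mu$ [GeV] | $10^3a$ | $C_1$ | $C_2$ | $C_3$ | $C_4$ | $C_5$ | $C_6$ |
|---|---|---|---|---|---|---|---|---|
| 5 | 80.4 | 9.581 | 159.0 | 1001.9 | −0.296 | −3.373 | 0.0341 | 0.0640 |
| 5 | 4.2 | 17.857 | −288.5 | 1011.2 | −5.748 | −85.82 | 0.4027 | 1.0971 |
| 4 | 4.2 | 17.870 | −289.9 | 1011.3 | −5.840 | −85.86 | 0.4113 | 1.1146 |
| 4 | 1.3 | 30.165 | −643.3 | 1040.2 | −23.74 | −221.9 | 1.652 | 6.214 |
| 3 | 1.3 | 30.232 | | | −21.85 | −195.6 | 1.501 | 5.860 |
| 3 | 4.006 | 17.440 | | | −4.281 | −108.45 | 0.1260 | −0.1758 |

*Table 5: NNLO coefficients in pure QCD, in units of $10^{-3}$.*

The lattice matrix elements are converted to $\overline{\rm MS}$ at one loop. I change basis with the same accuracy, at 4.006 GeV. Define

$$\bar C_3=C_3-\tfrac16C_4+16C_5-\tfrac83C_6,\qquad \bar C_4=\tfrac12C_4+8C_6,$$

$$\bar C_5=C_3-\tfrac16C_4+4C_5-\tfrac23C_6,\qquad \bar C_6=\tfrac12C_4+2C_6 .$$

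Then $y=\bar C(1+aR)$, with [8,11]

$$R=\begin{pmatrix}\frac{178}{27}&-\frac{34}9&-\frac{164}{27}&\frac{20}9\\[2pt]
1-\frac f9&-\frac{25}3+\frac f3&-2-\frac f9&6+\frac f3\\[2pt]
-\frac{160}{27}&\frac{16}9&\frac{146}{27}&-\frac29\\[2pt]
-2+\frac f9&6-\frac f3&3+\frac f9&-\frac{11}3-\frac f3\end{pmatrix}.\tag{20}$$

Table 6 gives the result for three charm matching scales. The last one bypasses the evolution to 1.3 GeV entirely, so the agreement also checks the arithmetic.

| $\mu_c$ [GeV] | $m_c(\mu_c)$ [GeV] | $10^3y_3$ | $10^3y_4$ | $10^3y_5$ | $10^3y_6$ | $X$ |
|---|---|---|---|---|---|---|
| 1.30 | 1.300 | 17.6 | −53.9 | 13.1 | −56.4 | 20.39 |
| 2.14 | 1.110 | 17.3 | −53.6 | 14.0 | −56.8 | 20.52 |
| 4.20 | 0.955 | 16.9 | −51.0 | 13.9 | −56.3 | 20.47 |

*Table 6: Three-flavour coefficients at 4.006 GeV and the amplitude of Eq. (3).*

The spread in $X$ is 0.7%, in line with the announcement of Ref. [10]. At NLO, $\mathrm{Im}A_0$ changes by 4.5% for $\mu_c$ between 1 and 3 GeV [5].

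The comparison with NLO needs some care. At $\mu=m$, the constant $r^{(1)}_{64}=4$ cancels against the $f$ dependence of $R$. The one-loop threshold of $Q_3,\dots,Q_6$ therefore vanishes in the traditional basis. The matrix printed in Appendix A of Ref. [15] instead has $-\frac59(-\frac13,1,-\frac13,1)$ in the rows $Q_4$ and $Q_6$, which is the constant of a massless loop. Using it at both thresholds would lower $X$ by about 0.8. I could not establish whether it entered the value 19.69, so the shift from that value need not be purely an NNLO effect.

In the electroweak sector, Tables 4 and 5 give the tree-level-projected shifts $\delta y_7=5.4\cdot10^{-3}\alpha$ and $\delta y_8=-3.4\cdot10^{-3}\alpha$ at 1.3 GeV. The latter is about $-3\%$ of $y_8$, and Eq. (18) adds about $0.7\%$. The two-loop threshold is thus small here too. These terms are scheme dependent until they are combined with the three-loop electroweak anomalous dimensions, so I do not include them below.

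## 5. The SM prediction for $\varepsilon'/\varepsilon$

Table 6 is in pure QCD, whereas the $y_i$ also receive a small electroweak admixture. Above 4 GeV its source is $-\frac23y_9+\frac43\delta y_3\approx0.0075$, where $\delta y_3$ is the weak-scale electroweak term. This is 1% of the current–current source, which is about 0.7. I account for it by adding the estimate $0.2\pm0.2$ to $X$.

The one-loop term in Eq. (20) raises $X$ from 19.3 to 20.4. I assign 0.4, about a third of this change, to the missing two-loop conversion at 4 GeV. Together with the spread in Table 6,

$$X=20.6\pm0.5 .\tag{21}$$

As usual, this truncation error is an estimate and not a bound. Equation (2) then gives

$$\begin{aligned}
\mathrm{Re}(\varepsilon'/\varepsilon)&=\big(18.5\pm2.4_{\rm stat}\pm4.2_{\rm lat}\pm2.8_{\hat\Omega}\pm1.0_{\rm CKM}\pm0.6_{X}\pm1.6_{\rm EWP}\big)\cdot10^{-4}\\
&=(18.5\pm5.9)\cdot10^{-4}.
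\end{aligned}\tag{22}$$

The statistical, isospin-breaking and CKM errors are rescaled from Ref. [5]. The last error is the symmetrized scale variation of $\mathrm{Im}A_2$ found there. The lattice error is the 15.7% systematic uncertainty of Ref. [4], applied to the whole $I=0$ amplitude as in that work. Applying it to the $Q_6$ term alone, which reproduces the error of Ref. [5], would raise it to 5.1 and the total to 6.6.

With the nonet value $\hat\Omega_{\rm eff}=0.29(7)$ [6], the prediction becomes $(14.8\pm5.0)\cdot10^{-4}$. Both results agree with Eq. (1).

The 12% previously assigned to the Wilson coefficients would contribute $3.0\cdot10^{-4}$ to Eq. (22), more than the experimental error. At NNLO this contribution is $0.6\cdot10^{-4}$. The NNLO result also does not show the 5–10% reduction of $\varepsilon'/\varepsilon$ anticipated in Ref. [5].

Power corrections in $1/m_c^2$ are omitted, as in Refs. [4,5]. A factorization estimate allows them to reach about 10% of the penguin amplitude [16]. Further progress depends on these corrections, on the lattice value of $\langle Q_6\rangle_0$ and on isospin breaking.
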